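\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\idpr}{\mathsf{idpr}}
\newcommand{\idpl}{\mathsf{idpl}}
\newcommand{\bidim}{\mathsf{bidim}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\gea}{\mathcal{G}_{\textsf{\upshape edge-apex}}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ocal}{\mathcal{O}}

\title{Excluding Pinched Spheres by Cutting and Pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $H$ be a graph embeddable in the pinched sphere. Morelle, Protopapas,
Thilikos, and Wiederrecht proved that every $H$-minor-free graph has a tree
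decomposition whose torsos become projective after identifications inside a set
of bounded bidimensionality, and that this description is tight. We give a short
proof of both statements. We cover a society by two overlapping strips, draw them
independently, and paste the drawings along a path that avoids the vortices of
both. The proof needs no nests, no flat wall theorem, and no form of the Graph
Minor Structure Theorem. It also lowers the bound for the long-jump grid of order
$k$ from $2^{\Ocal(k\log k)}$ to $2^{\Ocal(k)}$.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} Graph minors, Edge-apex graphs, Pinched sphere,
Societies, Bidimensionality.

\tableofcontents

\section{Introduction}

Treewidth is bounded on a minor-closed class exactly when the class omits a
planar graph~\cite{RS5}. For an arbitrary excluded minor, the Graph Minor
Structure Theorem (GMST)~\cite{RS16} provides a tree decomposition described by
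surfaces, vortices, and apices; see~\cite{KTW20,GSW} for explicit bounds. Sharper
descriptions are known when the excluded graph has one crossing~\cite{RS93},
embeds in a given surface~\cite{TW}, or is an apex graph (see~\cite{GPW}). This
paper concerns the description found by Morelle, Protopapas, Thilikos, and
Wiederrecht~\cite{MPTW} for \emph{edge-apex} graphs, those that are planar after
the deletion of one edge. The minors of these graphs form the class $\gea$. They
are the graphs embeddable in the \emph{pinched sphere}, a sphere with two points
identified.

\subsection{The decomposition framework}

\paragraph{Bidimensionality and identifications.}
Let $X\subseteq V(G)$. An \emph{$X$-minor} of $G$ is a minor with a model all of
whose branch sets meet $X$, and $\bidim(G,X)$ is the largest $t$ such that the
$(t\times t)$-grid is an $X$-minor of $G$. A graph is \emph{projective} if it
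embeds in the projective plane. Let $\idpr(G)$ be the minimum of $\bidim(G,X)$
over all sets $X$ that can be partitioned so that identifying each part to a
single vertex makes $G$ projective. Asking for a planar graph instead defines
$\idpl(G)$.

\paragraph{Clique-sum extensions.}
The \emph{adhesion sets} of a tree decomposition are the intersections of adjacent
bags. The \emph{torso} at a node is the graph induced by its bag, with every
adhesion set at that node made a clique. For a graph parameter $\mathsf p$, let
$\mathsf p^\star(G)$ be the least $t$ such that $G$ has a tree decomposition all
of whose torsos have $\mathsf p\le t$.

\subsection{Main results}

The following three theorems are due to~\cite{MPTW}. What is new here is their
proofs and the bound in the first.

\begin{theorem}[Upper bound]\label{upper}
If $H\in\gea$ and $G$ is $H$-minor-free, then
$\idpr^\star(G)\le 2^{\Ocal(|H|)}$. If $H$ can be drawn in the sphere with at most
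$k$ crossings, all on one edge, then
$\idpr^\star(G)\le 2^{\Ocal(k)}|H|^{\Ocal(1)}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{lower}
The parameter $\idpr^\star$ is unbounded on $\gea$.
\end{theorem}

\begin{theorem}\label{planar}
If $G$ excludes as minors a graph $H\in\gea$ and a projective graph $H'$, then
$\idpl^\star(G)$ is bounded by a function of $|H|$ and $|H'|$.
\end{theorem}

The long-jump grid of order $k$ used in~\cite{MPTW} has $\Ocal(k^2)$ vertices and
$k$ crossings, all on one edge. For it, Theorem~\ref{upper} gives $2^{\Ocal(k)}$,
where~\cite{MPTW} gives $2^{\Ocal(k\log k)}$.

\subsection{Overview of the proof}

The proof in~\cite{MPTW}, the only earlier one we know, adapts the proof of the
GMST by Kawarabayashi, Thomas, and Wollan~\cite{KTW20}. It starts from a flat wall
and repeatedly refines one drawing. Every vortex has to carry a nest and rails,
every transaction has to be rerouted onto the rails, and every strip has to be
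made flat before a vortex is split along it.

We never refine a drawing. We cover a society by two strips with many paths in
common and draw each strip by induction. Only a few of the common paths can meet a
vortex (Lemma~\ref{avoid}), so we can cut both drawings along one of the others
and paste. The induction is on the number of crossings needed to complete a
linkage of the society to a subdivision of $H$. Pasting along one path handles
planar transactions, and pasting along two paths handles a crosscap
(Section~\ref{sec:soc}). Pasting along a cycle closes up the surface
(Section~\ref{sec:local}). In Section~\ref{sec:global} we keep the part of the
graph already decomposed connected. It can then be contracted, which takes care of
the clique on the parent adhesion set with no change to the drawing.

\paragraph{What is borrowed.}
The structural results that we cite are
Propositions~\ref{crooked}--\ref{eppstein}. The first three are also used without
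proof in~\cite{MPTW}. The plan of finding a cross on each side of a planar
transaction and of cutting along a crosscap comes from~\cite{RS9,KTW20,MPTW}. That
chains of crosses and pairs of crosscaps yield long jumps is observed
in~\cite{MPTW}, and counting short jumps is familiar from the flat wall
theorem~\cite{KTW18}. Lemma~\ref{avoid} is a form of the folklore fact that few
disjoint paths can cross a shallow vortex. The rerouting in Lemma~\ref{clean} is
Tutte's~\cite{Tutte}, the treewidth estimate in Lemma~\ref{bag} follows an idea of
Grohe~\cite{Grohe}, and the final induction has the shape of the one
in~\cite{RS10}.

\section{Preliminaries}

Graphs are finite and simple. For $C\subseteq V(G)$, we write $N(C)$ for the set
of vertices outside $C$ with a neighbor in $C$. A \emph{bridge} of a subgraph
$\Phi$ is either an edge not in $\Phi$ with both endpoints in $\Phi$, or a
component of $G-V(\Phi)$ together with its edges to $\Phi$. Its vertices in $\Phi$
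are its \emph{attachments}. The \emph{cylindrical grid} is the Cartesian product
of a cycle and a path. The copies of the cycle are its \emph{rings}, the copies of
the path are its \emph{rails}, and a \emph{sector} is the grid induced by some
consecutive rails.

\paragraph{Societies and transactions.}
A \emph{society} $(G,\Omega)$ is a graph with a cyclically ordered set $\Omega$ of
vertices. A \emph{segment} is an interval of $\Omega$. An \emph{$\Omega$-path} is
a nontrivial path that meets $\Omega$ exactly in its endpoints, and a
\emph{linkage} is a set of disjoint $\Omega$-paths. Two of them \emph{cross} if
their endpoints alternate in $\Omega$. A \emph{transaction} is a linkage whose
paths all join the same two disjoint segments. The \emph{depth} of a society is
the maximum size of a transaction.

A transaction is \emph{planar} if no two members cross, a \emph{crosscap} if every
two cross, and \emph{monotone} in either case. By the Erd\H{o}s--Szekeres
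theorem~\cite{ES}, a transaction of size $pq$ contains a planar transaction of
size $p$ or a crosscap of size $q$. A transaction is \emph{crooked} if, for each
member, both segments between its endpoints contain an endpoint of another member.

\paragraph{Flaps and reducts.}
A \emph{flap} of $(G,\Omega)$ is a nonempty connected set
$C\subseteq V(G)\setminus\Omega$ with $|N(C)|\le3$. To \emph{reduce} it, delete
$C$ and make $N(C)$ a clique. A \emph{reduct} is the result of zero or more
reductions. We use three facts.
\begin{itemize}
\item[(R1)] Every linkage of a reduct yields a linkage of $G$ with the same pairs
of endpoints.
\item[(R2)] The surviving vertices of a connected set of $G$ are connected in the
reduct.
\item[(R3)] Every deleted vertex lies in a flap of $(G,\Omega)$.
\end{itemize}
Each follows by induction from a single reduction. At most one path of a linkage
uses edges inside $N(C)$. After a shortcut it uses only one, which can be replaced
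by a path through $C$. This gives (R1), and (R2) is clear. For (R3), if $C'$ is a
flap after the reduction, then $C'$ or $C\cup C'$ was a flap before.

\paragraph{Drawings with vortices.}
A \emph{drawing with vortices} of $G$ in a surface is a drawing together with
pairwise disjoint closed disks, the \emph{vortices}. Their boundaries meet the
drawing only in vertices, and their interiors contain all crossings. The subgraph
drawn in a vortex, with the vertices on its boundary, is a society. The
\emph{weight} of the drawing is the sum of $d+2$ over the depths $d$ of these
societies. A subgraph or vertex set is \emph{vortex-free} if none of its vertices
lies in a vortex. A vortex-free subgraph is drawn disjointly from the vortices, so
nothing crosses it.

A society is drawn in a disk or a M\"obius band, and the drawing must meet the
boundary exactly in $\Omega$, in the given order. A society is
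\emph{$w$-drawable} in such a surface if some reduct has a drawing there of weight
at most $w$.

\paragraph{The cited results.}
The first is a theorem of Robertson and Seymour, with the constant
from~\cite{KTW20}. It is usually stated with further cells that have at most three
boundary vertices. In the absence of flaps, these cells have no inner vertices and
can be drawn without crossings.

\begin{proposition}[\cite{RS9}; {\cite[Lemma 3.6]{KTW20}}]\label{crooked}
Let $p\ge4$. A society without flaps has a crooked transaction of size at least
$p$, or a drawing in the disk with at most one vortex, of depth at most $6p$.
\end{proposition}

\begin{proposition}[\cite{RS9,KTW20}]\label{linear}
If $(G,\Omega)$ has depth at most $d$ and $\Omega=(v_1,\dots,v_\ell)$ with
$\ell\ge1$, then $G$ has a path decomposition $(Y_1,\dots,Y_\ell)$ with
$v_i\in Y_i$ and $|Y_i\cap Y_{i+1}|\le d$ for all $i$.
\end{proposition}

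Next is the polynomial grid theorem~\cite{CT}, relative to a well-linked set. A
\emph{column} of a grid model is the union of the branch sets along a column of
the grid.

\begin{proposition}[see \cite{KTW20,TW}]\label{grid}
There is a polynomial $\theta(n)\ge n$ with the following property. Let
$Z\subseteq V(G)$, and suppose that for every set $S$ of at most $\theta(n)$
vertices, some component $K_S$ of $G-S$ contains more than $\frac23|Z|$ vertices
of $Z$. Then $G$ has a model of the $(n\times n)$-grid such that, whenever
$|S|<n$, every column disjoint from $S$ lies in $K_S$.
\end{proposition}

\begin{proposition}[\cite{Eppstein}]\label{eppstein}
A connected projective graph of diameter $d$ has treewidth $\Ocal(d)$.
\end{proposition}

\paragraph{Convention on $H$.}
Given a model of $H$ in a graph that is planar after deleting an edge $e$, carry
out all deletions and contractions except the contraction of $e$. This gives an
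edge-apex graph on at most $|H|+1$ vertices with $H$ as a minor. Subdivide each of
its edges once. It suffices to prove the upper bounds for the resulting graph. So,
until the end of Section~\ref{sec:global}, $H$ is triangle-free and is drawn in
the sphere with at most $k$ crossings, all on one edge. We put
$h=|V(H)|+|E(H)|$, and we may assume that $1\le k\le h$. Set
\[
n_c=5h\cdot3^c\quad(0\le c\le k),\qquad N=3n_k .
\]
Note that $N\ge45k^2$.

\section{Excluding an edge-apex graph from a society}\label{sec:soc}

\subsection{Recognizing the excluded graph}

\paragraph{Caps.}
Place $\Omega$, in order, on the boundary of a disk $\Delta$. A linkage $\Lcal$
\emph{realizes} a graph $F$ \emph{with $j$ crossings} if there is a graph $K$, the
\emph{cap}, such that:
\begin{itemize}
\item $K$ is drawn in $\Delta$ with at most $j$ crossings;
\item its vertices are the endpoints of $\Lcal$ and, in the interior of $\Delta$,
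the vertices of $F$; and
\item $K\cup\bigcup\Lcal$ is a subdivision of $F$.
\end{itemize}
Then $K$ has $|E(F)|+|\Lcal|$ edges. If no $j$ is mentioned, we mean $j=0$. Only
the cyclic pattern of the endpoints of $\Lcal$ matters. We will cut caps using the
fact that any two faces of a plane graph are joined by an arc that avoids the
vertices and crosses each edge at most once.

We call a society
\begin{itemize}
\item \emph{safe} if no linkage of size at most $N$ realizes $H$;
\item \emph{$c$-safe}, for $0\le c\le k$, if no linkage of size at most $n_c$
realizes $H$ with $k-c$ crossings;
\item \emph{jump-free} if no linkage of size at most $4k$ realizes $H$.
\end{itemize}
Each of the first two properties implies the third. By (R1), all three pass to
reducts. No society is $0$-safe, because the empty linkage realizes $H$ with $k$
crossings.

\paragraph{Long jumps.}
A \emph{long jump} is a linkage consisting of a planar transaction of size $k$ and
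one more path that crosses all its members. It contains a linkage realizing $H$:
remove from the drawing of $H$ a thin disk along the crossed part of the special
edge, and what remains is a cap.

We may also assemble a long jump from several $\Omega$-paths by joining endpoints
with disjoint arcs in $\Delta$. If the endpoints of the result lie on a single
region of $\Delta$ minus the arcs, then the cap fits in that region, and again $H$
is realized.

\begin{lemma}\label{klein}
A jump-free society does not contain two disjoint crosscaps of size $k+1$ whose
endpoints lie in two disjoint segments, one for each crosscap.
\end{lemma}

\begin{proof}
Otherwise there are disjoint paths from $a_i$ to $b_i$ and from $c_i$ to $d_i$,
with endpoints in the order
$a_0,\dots,a_k,b_0,\dots,b_k,c_1,\dots,c_k,d_1,\dots,d_k$. Join $b_i$ to
$c_{k+1-i}$ for $1\le i\le k$ by nested arcs. This gives $k$ nested paths, from
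$a_i$ to $d_{k+1-i}$, all crossed by the path from $a_0$ to $b_0$.
\end{proof}

\subsection{Finding a clean transaction}

\paragraph{Levels and jumps.}
Let $P_1,\dots,P_m$ be a monotone transaction with $m\ge4$. Name the endpoints
$a_i,b_i$ of $P_i$ so that their order is $a_1,\dots,a_m,b_m,\dots,b_1$ in the
planar case and $a_1,\dots,a_m,b_1,\dots,b_m$ in the crosscap case. The
\emph{frame} consists of these paths and the vertices of $\Omega$. Vertices of
$P_i$ have \emph{level} $i$. Vertices of $\Omega$ strictly between $a_i$ and
$a_{i+1}$, or between $b_i$ and $b_{i+1}$, have level $i+\frac12$. The two
remaining segments have level $\frac12$ (before $a_1$) and $m+\frac12$ (after
$a_m$). In the crosscap case, levels are taken modulo $m$.

A \emph{jump} is a nontrivial path with its endpoints, but no edge or inner
vertex, in the frame. It \emph{passes over} $P_i$ if $i$ lies strictly between the
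levels of its endpoints. In the crosscap case, two distinct levels bound two open
arcs of the circle of levels, and we use the one containing fewer integers (both,
in case of a tie).

\begin{lemma}\label{jumps}
In a jump-free society, fewer than $4k^2$ paths of a monotone transaction are
passed over by jumps.
\end{lemma}

\begin{proof}
A jump between distinct levels extends, along the paths containing its endpoints,
to an $\Omega$-path $Q$ whose endpoints $u,v$ have those levels. Suppose that the
jump passes over $k$ paths. In the planar case, they form a long jump with $Q$. In
the crosscap case, there are at least $k$ paths on each side of $v$ before the
level of $u$ is reached. Choose $k$ on each side. Each has one endpoint near $v$,
and their other $2k$ endpoints are consecutive. Joining the latter by nested arcs
gives $k$ nested paths that separate $v$ from $u$, so we again have a long jump.
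Hence every jump passes over fewer than $k$ paths.

Now suppose that $4k^2\ge2k(k+1)$ paths are passed over. Taking every $2k$-th of
them, we find $i_1<\dots<i_k$ with $i_{j+1}-i_j\ge2k$ and $i_1+m-i_k\ge4k$. Let
$Q_j$ be the extension of a jump over $P_{i_j}$. It meets the frame only at levels
strictly between $i_j-k$ and $i_j+k$. The $Q_j$ are disjoint, since two of these
jumps with a common inner vertex would contain a jump over at least $k$ paths.

For $j<k$, connect the upper endpoint of $Q_j$ to the lower endpoint of $Q_{j+1}$.
Use one arc along the boundary of $\Delta$ if both lie among the $a$'s or both
among the $b$'s, and otherwise use two such arcs and the path $P_{i_j+k}$. These
arcs enclose no endpoint of a path in use. The result is a path $Q$ from a level
below $i_1$ to a level above $i_k$ that avoids $P_{i_1},\dots,P_{i_k}$. In the
crosscap case it also avoids $P_{i_k+k},\dots,P_{i_k+2k-1}$. The argument of the
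first paragraph applies to $Q$ and these paths. It gives a long jump assembled
from fewer than $4k$ $\Omega$-paths, a contradiction.
\end{proof}

\paragraph{Slices and strips.}
Let $\Phi_i$ be the part of the frame with levels in $[i,i+1]$. Here $0\le i\le m$
in the planar case, and $i$ is taken modulo $m$ in the crosscap case. The
transaction is \emph{clean} if, for every bridge of the frame, exactly one
$\Phi_i$ contains all its attachments. The \emph{slice} $G_i$ is then $\Phi_i$
together with these bridges.

A \emph{strip} is a union of consecutive slices that misses at least one path. Its
\emph{borders} are the paths it shares with the other slices. We regard a strip as
a society on the vertices of $\Omega$ that it contains. In the planar case they
keep their order. In the crosscap case they form two segments, and we reverse one
of them. In both cases the paths $P_i$ in a strip form a planar transaction of it.

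\begin{lemma}\label{clean}
In a jump-free society without flaps, let $\Lcal$ be a linkage containing a
monotone transaction of size at least $m+4k^2$, where $m\ge4$. After rerouting
$\Lcal$ with the same pairs of endpoints, some $m$ paths of this transaction form
a clean transaction.
\end{lemma}

\begin{proof}
For $P\in\Lcal$, let $R(P)$ be the union of the components of $G-V(P)$ that meet
$\Omega$. It contains all other paths of $\Lcal$. Replace $P$ by a path with the
same endpoints that avoids $R(P)$, chosen first to maximize the new $R(P)$ and then
to be shortest. Then $P$ is induced.

We claim that $G-V(P)=R(P)$. Call a vertex of $P$ an \emph{anchor} if it is an
endpoint or has a neighbor in $R(P)$. A component outside $R(P)$ cannot have
neighbors strictly on both sides of an anchor, as rerouting $P$ through it would
add that anchor to $R(P)$. So the neighbors of such a component lie on the subpath
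between two consecutive anchors $x,y$. The component of $G-\{x,y\}$ containing it
is then a flap. This proves the claim.

Do this for each path in turn. By Lemma~\ref{jumps}, some $m$ paths of the
transaction are not passed over. Their levels cut the line or circle of levels
into closed intervals. Any two attachments of a bridge are joined by a jump, so
they lie in a common interval. As $m\ge4$, all its attachments do. This remains
true when the other paths are dropped from the frame, because each of them lies in
only one interval. Finally, no bridge has all its attachments on one path $P$,
since $P$ is induced and $G-V(P)=R(P)$. So the interval is unique.
\end{proof}

\subsection{Pasting two drawings}

\begin{lemma}\label{avoid}
Let a reduct of $(G,\Omega)$ be drawn with weight at most $w$ in the disk or the
M\"obius band, and let $A,B$ be disjoint segments. In any family of disjoint
connected sets of $G$, each meeting both $A$ and $B$, at most $2w$ members have a
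vertex in a vortex.
\end{lemma}

\begin{proof}
By (R2) we may assume that $G$ itself is drawn. In each member $T$ that meets a
vortex, take a shortest path from $A$ to the vortices, say from $a_T$ to $r_T$. It
suffices to show that at most $2(d+2)$ of these paths end on a given vortex $D$ of
depth $d$. Suppose that more do.

Close up the surface with a disk. Extend the paths to internally disjoint arcs
from the center of that disk to the center of $D$. In the sphere or the projective
plane these arcs fall into at most two homotopy classes, so $d+3$ of them are
homotopic. Among the corresponding members, let $T'$ and $T''$ have the first and
the last vertex $a_T$ along $A$. Their arcs form a contractible simple closed curve
$\gamma$, which separates the surface.

For each of the other $d+1$ members $T$, the curve $\gamma$ separates $a_T$ from
$T\cap B$, and $G[T]$ meets $\gamma$ only in the interior of $D$. The vertices
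$r_{T'},r_{T''}$ divide the boundary of $D$ into two open arcs, one on each side of
$\gamma$. So $G[T]$ contains a path through the interior of $D$ from one arc to the
other. These paths form a transaction of size $d+1$ in $D$, a contradiction.
\end{proof}

\begin{lemma}\label{paste}
Let $(G,\Omega)$ have no flaps. Suppose that $G$ is the union of two strips of a
clean transaction, each $w$-drawable in the disk.
\begin{itemize}
\item[(i)] If the transaction is planar and the strips share $4w+3$ paths, then
$(G,\Omega)$ is $2w$-drawable in the disk.
\item[(ii)] If it is a crosscap and the strips share $4w+3$ paths at each of their
two ends, then $(G,\Omega)$ is $2w$-drawable in the M\"obius band.
\end{itemize}
\end{lemma}

\begin{proof}
A flap of a strip is not a flap of $G$, so it meets a border. It has two neighbors
on every path $P_i$ that it meets, so it meets no other $P_i$. By (R3), the
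drawing of a strip therefore contains all paths except the borders, and all slices
that contain no border.

In each overlap, $4w+1$ paths appear in both drawings. By Lemma~\ref{avoid}, one
of them is vortex-free in both. Cut the two disks along the one or two paths so
chosen. These paths divide the slices of $G$ into two groups. From each disk keep
the piece that contains no border. We claim that it contains the corresponding
group of slices. This holds for the frame, by the order on the boundary and because
nothing crosses a chosen path. A bridge of the group drawn in a discarded piece
would have all its attachments on one chosen path, contrary to cleanness.

Erase everything else from the two pieces and glue them along the chosen paths.
This gives a disk in (i) and a M\"obius band in (ii), with $\Omega$ in the right
order on the boundary. The vortices remain disjoint, and their depths do not
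increase.
\end{proof}

\subsection{Finding a drawing in the disk}

\begin{theorem}\label{disk}
Let $0\le c\le k$ and $q\ge1$. A $c$-safe society with no crosscap of size $q$ is
$50^cqN$-drawable in the disk.
\end{theorem}

\begin{proof}
We use induction on $c$. The case $c=0$ is vacuous. Let $c\ge1$ and
$w=50^{c-1}qN$. By (R1) we may assume that there are no flaps. Apply
Proposition~\ref{crooked} with $p=8w$. As $6p+2\le50w$, we may assume that there
is a crooked transaction $\Qcal$ of size at least $8w$.

\medskip\noindent\textbf{Step 1: Finding two strips.}
Fewer than $4k^2q\le w$ members of $\Qcal$ cross another member. Otherwise $4k^2$
such members would form a planar transaction, each passed over by a member that
crosses it, contrary to Lemma~\ref{jumps}. So $\Qcal$ contains a planar
transaction of size $7w$. By Lemma~\ref{clean} we may assume that it contains a
clean one, $P_1,\dots,P_m$, with $m=6w+3$. The strips
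\[
G'=G_0\cup\dots\cup G_{m-w-1}\qquad\text{and}\qquad G''=G_{w+1}\cup\dots\cup G_m
\]
share $4w+3$ paths and have no crosscap of size $q$. By induction and
Lemma~\ref{paste}(i), it suffices to show that they are $(c-1)$-safe. By symmetry
we consider only $G'$.

\medskip\noindent\textbf{Step 2: Finding a spare cross.}
As $\Qcal$ is crooked, some member has an endpoint of level $m+\frac12$. By
cleanness, every such member lies in $G_m$ and has both endpoints at that level.
Two of them cross, since otherwise an innermost one would contradict crookedness.
This cross is surrounded by the nested paths $P_{m-w+1},\dots,P_m$. All these
paths avoid $G'$, and their endpoints lie in the segment $\Omega\setminus V(G')$.

\medskip\noindent\textbf{Step 3: Removing a crossing.}
Suppose that a linkage $\Lcal$ of $G'$ of size at most $n_{c-1}$ realizes $H$ with
$k-c+1$ crossings. Its cap has a crossing, since $(G,\Omega)$ is $c$-safe. With
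crossings regarded as vertices, the cap has at most $h+n_{c-1}+2k$ edges. So some
arc leads from a crossing to the part of the boundary reserved for
$\Omega\setminus V(G')$ and crosses the cap $s\le n_{c-1}+3h\le w$ times.

Remove a thin neighborhood of this arc from the disk. What is removed from the cap
has the pattern of a cross surrounded by $s$ nested paths. Replace it by the spare
cross and $s$ of the paths from Step~2. We obtain a linkage of $G$ of size at most
$2n_{c-1}+3h+2\le n_c$ that realizes $H$ with $k-c$ crossings, a contradiction.
\end{proof}

\subsection{Finding a drawing in the M\"obius band}

Set $w'=50^k(3k+1)N$ and $W=50^k\cdot12w'N$. Then $W=2^{\Ocal(k)}h^2$.

\begin{theorem}\label{moebius}
Every safe society is $W$-drawable in the disk or in the M\"obius band.
\end{theorem}

\begin{proof}
We may assume that there are no flaps. A safe society is $k$-safe, so by
Theorem~\ref{disk} we may also assume that there is a crosscap of size $12w'$.
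Lemma~\ref{clean} gives a clean crosscap of size $2N+2(4w'+3)$. Cover $G$ by two
strips that share $4w'+3$ paths at each end, so that each strip misses $N$
\emph{spare} paths. By Theorem~\ref{disk} and Lemma~\ref{paste}(ii), it suffices
to show that each strip is $k$-safe and has no crosscap of size $3k+1$.

Fix a strip and let $Y_1,Y_2$ be its segments. Then $\Omega$ reads $Y_1,A,Y_2,B$,
and the spare paths form a crosscap from $A$ to $B$.

Suppose that a linkage of the strip of size at most $n_k$ realizes $H$. Cut its
cap along an arc that separates $Y_1$ from $Y_2$ and crosses it in points
$x_1,\dots,x_s$, where $s\le h+n_k$. As $Y_2$ is reversed in the strip, the
boundaries of the two halves read $Y_1,x_1,\dots,x_s$ and, after a reflection,
$Y_2,x_1,\dots,x_s$. Place the halves along $Y_1\cup A$ and $Y_2\cup B$, and
reconnect them by $s$ spare paths. This realizes $H$ in $(G,\Omega)$ with at most
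$2n_k+h\le N$ paths, a contradiction.

Suppose that the strip has a crosscap of size $3k+1$. If $k+1$ of its paths have
all their endpoints in one $Y_i$, then they and the spare paths contradict
Lemma~\ref{klein}. Otherwise $k$ of its paths join $Y_1$ to $Y_2$. In $(G,\Omega)$
these form a planar transaction, and any spare path completes them to a long jump.
\end{proof}

\section{From societies to a local structure theorem}\label{sec:local}

\subsection{Finding caps in a grid}

\begin{lemma}\label{caps}
Let $(G,\Omega)$ be a society and let $\Gamma$ be a grid with
$V(\Gamma)\cap V(G)=\Omega$. Suppose that $\Omega$ is the first row of $\Gamma$,
or the union of its first and last rows, ordered along the perimeter. If $\Lcal$
realizes $F$ and both sides of $\Gamma$ are at least $\alpha(|V(F)|+|\Lcal|)$,
then $F$ is a minor of $G\cup\Gamma$. Here $\alpha$ is an absolute constant.
\end{lemma}

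\begin{proof}
Let the cap $K$ have $\nu$ vertices. Outside its disk, add a vertex $s$ adjacent
to its vertices in the first row, a vertex $t$ adjacent to those in the last row,
and the edge $st$. Extend the result to a $2$-connected plane graph with $st$ on
the outer face. This plane graph has a visibility representation in a grid of side
$\Ocal(\nu)$~\cite{RT,TT}: vertices are horizontal segments, edges are vertical
segments, $s$ is at the top and $t$ at the bottom, and the embedding is preserved.

Place the representation in the middle rows of $\Gamma$ and delete $s$ and $t$.
The vertical segments that led to them from $V(K)\cap\Omega$ come in the order of
$\Omega$. By Menger's theorem, $\nu+1$ further rows on each side suffice to link
them disjointly to the corresponding vertices of $\Omega$. So $\Gamma$ has a model
of $K$ in which each endpoint of $\Lcal$ lies in its own branch set. Now add the
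paths of $\Lcal$.
\end{proof}

Fix $g=\Ocal(N)$ with $g\ge\alpha(h+N)$ and $g\ge3$. In the setting of
Lemma~\ref{caps}, if both sides of $\Gamma$ are at least $g$ and $G\cup\Gamma$ is
$H$-minor-free, then $(G,\Omega)$ is safe. Set
\[
r=g+40W,\qquad n=36k^2r .
\]

\subsection{Closing up the surface}

\begin{theorem}\label{local}
Let $G$ be a $4$-connected $H$-minor-free graph with a model of the
$(3n\times3n)$-grid. Then $G$ has a drawing of weight at most $2W$ in the sphere
or the projective plane, in which at least $n$ columns of the model have a vertex
outside the vortices.
\end{theorem}

\begin{proof}
The $n$ outer concentric cycles of the grid and the upper parts of its $n$ middle
columns give a model of the cylindrical grid with $n$ rings and $n$ rails. Each
ring meets $n$ columns. Enlarge the branch sets until they partition $V(G)$.

\medskip\noindent\textbf{Step 1: Finding separating rings.}
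For this step, contract every branch set, and choose three disjoint sectors of $g$
rails. Delete all but the two extreme rails of one sector, and let these two rails
be $\Omega$. By Lemma~\ref{caps} this society is safe, and the remaining arcs of
the rings form a planar transaction. Every edge avoids one of the three sectors.
So, by Lemma~\ref{jumps}, fewer than $12k^2$ rings lie strictly between the
endpoints of some edge. Choose $3r$ consecutive rings without this property. Rail
by rail, merge all earlier rings into the first of them and all later rings into
the last.

We now have branch sets $B_{i,j}$, for $1\le i\le3r$ and $j\in\mathbb Z_n$, that
partition $V(G)$. Every edge of $G$ lies in one ring $T_i=\bigcup_jB_{i,j}$ or
joins consecutive rings.

\medskip\noindent\textbf{Step 2: Drawing two overlapping parts.}
Let $I_i$ and $O_i$ be the societies obtained from $G[T_1\cup\dots\cup T_i]$ and
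$G[T_i\cup\dots\cup T_{3r}]$ by contracting the branch sets of $T_i$ and taking
them as $\Omega$. The remaining rings, cut open, provide a grid. So
Lemma~\ref{caps} shows that $I_r$, $O_g$, and the disjoint union of $I_r$ and
$O_{2r+1}$ are safe. By Lemma~\ref{klein}, one of $I_r$ and $O_{2r+1}$ has no
crosscap of size $k+1$. Reversing the order of the rings if necessary, we may
assume that it is $I_r$. Theorem~\ref{disk} gives a drawing $\rho_I$ of a reduct
of $I_r$ in the disk. Theorem~\ref{moebius} gives a drawing $\rho_O$ of a reduct
of $O_g$ in the disk or the M\"obius band. Both have weight at most $W$. Close up
both surfaces with disks.

As $G$ is $4$-connected, a flap of $I_r$ or $O_g$ has a neighbor in $\Omega$. It
contains no whole ring, because $n$ disjoint paths join each ring to $\Omega$. So
it has a neighbor in every ring that it meets, and it meets only the two rings
next to $\Omega$. By (R3), $\rho_I$ contains $G[T_1\cup\dots\cup T_{r-3}]$ and
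$\rho_O$ contains $G[T_{g+3}\cup\dots\cup T_{3r}]$.

\medskip\noindent\textbf{Step 3: Avoiding the vortices.}
For $i<r$, take the ring $T_i$ without the sets $B_{i,j}$ with $-i<j<i$, and add
the rails $i$ and $-i$ from $T_i$ to $T_r$. These are disjoint connected sets of
$I_r$ joining two disjoint segments. Rotating the rails by $n/2$ gives a second
such family, and $T_i$ is covered by the two sets of index $i$. By
Lemma~\ref{avoid}, at most $4W$ of the rings $T_{g+3},\dots,T_{r-3}$ meet a vortex
of $\rho_I$. The same argument applies to $\rho_O$.

In each ring, fix a cycle that visits the branch sets in order and meets each in a
path. At most one of these cycles is vortex-free and one-sided in $\rho_O$. Since
$r-g-5\ge3(8W+2)$, there are three rings $T_{i-1},T_i,T_{i+1}$ that are present
and vortex-free in both drawings, such that the cycle $D$ of $T_i$ is two-sided in
$\rho_O$.

\medskip\noindent\textbf{Step 4: Pasting along $D$.}
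Contracting $T_{i-1}$, $T_{i+1}$, and the branch sets of $T_i$ turns $D$ into the
common rim of two wheels. In the sphere, their hubs lie on different sides of the
rim. So $D$ separates $T_{i-1}$ from $T_{i+1}$ in $\rho_I$, and hence, by Step~1,
in $G$. Let $L$ be the vertex set of the component of $G-V(D)$ containing
$T_{i+1}\cup\dots\cup T_{3r}$. Then $L\subseteq T_i\cup\dots\cup T_{3r}$. The set
$L'=L\cap(T_i\cup T_{i+1})$ is connected and is adjacent to every vertex of
$S=N(L)\subseteq V(D)$.

In $\rho_I$, keep only $G-(L\setminus L')$ and contract $L'$ to a vertex. After
the deletion of loops and parallel edges, its edges form a vortex-free star that
reaches $S$ in the cyclic order of $D$. Remove a thin open disk along this star.
We are left with a drawing of $G-L$ in a disk, with $S$ on the boundary in that
order.

In $\rho_O$, each side of $D$ is a disk or a M\"obius band. One side contains $L$
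and all edges incident with $L$. Keep only these and the vertices of $S$. Glue
this side to the disk above, matching the vertices of $S$. The result is a drawing
of $G$ of weight at most $2W$ in which $T_i$ is vortex-free.
\end{proof}

\section{The global structure theorem}\label{sec:global}

\subsection{Bounding the bidimensionality of vortices}

For $B\subseteq V(G)$, let $\torso_G(B)$ be $G[B]$ with a clique added on $N(K)$
for every component $K$ of $G-B$.

\begin{lemma}\label{bag}
Let a connected graph $G$ be drawn with weight at most $w$ in the sphere or the
projective plane, with some vertex outside the vortices. Then there is a set $B$
containing all vertices outside the vortices such that:
\begin{itemize}
\item[(i)] for every component $K$ of $G-B$, the set $K\cup N(K)$ lies in one
vortex and $|N(K)|\le2w$; and
\item[(ii)] if $X$ is the set of vertices of $B$ in vortices, then every $X$-minor
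of $\torso_G(B)$ has treewidth $\Ocal(w^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{linear} to each nonempty vortex. For its boundary vertices
$v_i$, let $A(v_i)=\{v_i\}\cup(Y_i\cap(Y_{i-1}\cup Y_{i+1}))$, where undefined bags
are empty. These sets have size at most $2w$. Let $X$ be their union over all
vortices, and let $B$ consist of $X$ and the vertices outside the vortices. Then
$X\cap Y_i=A(v_i)$. Every component of $G-B$ lies in some $Y_i\setminus A(v_i)$ and
has its neighbors in $A(v_i)$. This proves (i).

Given an $X$-minor, split its branch sets into connected sets with exactly one
vertex of $X$ each, and contract these. It suffices to bound the treewidth of the
resulting graph $M$ on $X$. Only edges outside the vortices were contracted. So
every edge of $M$ lies inside a set $A(v)$ or belongs to a graph $M_0$ on the
boundary vertices that is embedded outside the interiors of the vortices.

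Inside each vortex, add to $M_0$ the path $v_1v_2\cdots v_\ell$ and a vertex
adjacent to all of it. The new graph is projective and is dominated by at most $w$
vertices. Its components have diameter at most $3w$, so it has a tree
decomposition of width $\Ocal(w)$ by Proposition~\ref{eppstein}. In every bag,
delete the added vertices and replace each $v$ by $A(v)$. For each $x\in X$, the
vertices $v$ with $x\in A(v)$ form a subpath of an added path. We therefore obtain
a tree decomposition of $M$ of width $\Ocal(w^2)$.
\end{proof}

\subsection{From local to global}

We use two immediate facts. First, $\idpr$ and $\idpr^\star$ do not increase under
taking subgraphs. Second, gluing two graphs with $\idpr^\star\le f$ along a clique
gives a graph with $\idpr^\star\le f$, since the clique lies in a bag of each
decomposition.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\theta=\theta(3n)$, and note that $\theta\ge n>4W$. We prove that
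$\idpr^\star(G)\le f$ for a suitable
$f=\Ocal(W^2+\theta)=2^{\Ocal(k)}h^{\Ocal(1)}$.

\medskip\noindent\textbf{Reduction to $4$-connected graphs.}
Graphs on at most four vertices are planar. Suppose that $G$ has a minimum
separator $S$ with $|S|\le3$. For a component $K$ of $G-S$, consider $G[K\cup S]$
with a clique added on $S$. As $H$ is triangle-free, a minimal subgraph with an
$H$-minor has no triangle. So its edges inside $S$ share a vertex, and they can be
obtained by contracting another component of $G-S$ onto that vertex. Hence these
smaller graphs are $H$-minor-free, and we apply induction and glue along $S$. From
now on, $G$ is a fixed $4$-connected graph.

\medskip\noindent\textbf{The inductive statement.}
Let $C$ be a nonempty proper subset of $V(G)$ such that $G-C$ is connected and
$|N(C)|\le3\theta$. Let $G_C$ be $G[C\cup N(C)]$ with a clique added on $N(C)$. We
show by induction on $|C|$ that $\idpr^\star(G_C)\le f$. The theorem is the case
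where $C$ misses a single vertex.

Choose $v\in C$ with a neighbor outside $C$. Put $Z=N(C)\cup\{v\}$ and
$U=(V(G)\setminus C)\cup\{v\}$, so that $U$ is connected.

\medskip\noindent\textbf{Choosing the bag.}
Suppose first that deleting some set $B$ of at most $\theta$ vertices leaves no
component with more than $2\theta$ vertices of $Z$. Then put $X=B$ and regard all
of $G$ as drawn in a single vortex.

Otherwise Proposition~\ref{grid} gives a model of the $(3n\times3n)$-grid. Apply
Theorem~\ref{local} and then Lemma~\ref{bag} to obtain $B$ and $X$. For every
component $K$ of $G-B$ we have $|N(K)|\le4W<n$. So some column avoids $N(K)$ and
has a vertex outside the vortices. This column does not lie in $K$, and therefore
$|K\cap Z|\le2\theta$.

In both cases, every component $K$ of $G-B$ satisfies $|N(K)|\le\theta$ and
$|K\cap Z|\le2\theta$, and $K\cup N(K)$ lies in one vortex. Moreover, every
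$X$-minor of $\torso_G(B)$ has treewidth $\Ocal(W^2+\theta)$. Put
$\beta=Z\cup(B\cap C)$. Every component $C'$ of $G[C\setminus\beta]$ lies in such
a $K$, and $N(C')\subseteq N(K)\cup(K\cap Z)$. Thus $|N(C')|\le3\theta$. Let $\tau$
be $G[\beta]$ with cliques added on $N(C)$ and on all the sets $N(C')$.

\medskip\noindent\textbf{Identifying the vortices.}
Let $X'=(X\cap\beta)\cup Z$. Since $\tau-Z\subseteq\torso_G(B)$, an $X'$-minor of
$\tau$ becomes an $X$-minor of $\torso_G(B)$ after the deletion of at most $|Z|$
vertices. So $\bidim(\tau,X')\le f$.

In the drawing of $G$, shrink each vortex to a point, and then contract the image
of the connected set $U$. The result is projective. Each of the sets $N(C)$ and
$N(C')$ has become a single vertex, so the image of $\tau$ is a subgraph of the
result. Within $\beta$, only vertices of $X'$ were identified. Hence
$\idpr(\tau)\le f$.

\medskip\noindent\textbf{Attaching the children.}
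For each $C'$, let $\widehat{C'}$ be the complement of the component of $G-C'$
that contains $U$. This set is connected, has a connected complement, and lies in
$C\setminus\{v\}$. Every edge leaving it starts in $C'$, so
$N(\widehat{C'})\subseteq N(C')$. By induction,
$\idpr^\star(G_{\widehat{C'}})\le f$.

Let $C''$ be another component of $G[C\setminus\beta]$. It is contained in
$\widehat{C'}$ or disjoint from it, and in the first case
$\widehat{C''}\subseteq\widehat{C'}$. If $C''$ avoids $\widehat{C'}$ and $C'$
avoids $\widehat{C''}$, then the connected set $\widehat{C'}$ lies in the
component of $G-C''$ containing $U$. So the maximal sets $\widehat{C'}$ are
pairwise disjoint, and no edge joins two of them. Delete their vertices from
$\tau$, and glue each of their graphs $G_{\widehat{C'}}$ to what remains along the
clique $N(\widehat{C'})$. The result contains $G_C$, so $\idpr^\star(G_C)\le f$.
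\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
After subdividing its edges, we may assume that $H'$ is triangle-free, so the
reduction to $4$-connected graphs preserves its exclusion. Embed $H'$ in the
projective plane and remove a thin neighborhood of a one-sided simple closed curve
that avoids the vertices. What remains is a cap, and it shows that every crosscap
of some size $q=q(H')$ contains a linkage realizing $H'$. Increase $g$ and $W$ so
that Lemma~\ref{caps} applies to this linkage and $W\ge50^kqN$. In the proof of
Theorem~\ref{local}, the society $O_g$ then has no crosscap of size $q$. So
Theorem~\ref{disk} provides $\rho_O$ in the disk, and $G$ is drawn in the sphere.
The proof above now applies with ``planar'' in place of ``projective''.
\end{proof}

\section{The lower bound}

Let $F$ consist of two disjoint triangles and two further vertices, each adjacent
to all six vertices of the triangles. This is a well-known non-projective graph,
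for the following reason. It contains two disjoint copies of $K_4$, and every
vertex of each has a neighbor in the other. In a projective embedding, one copy
would have only contractible cycles and so would lie in a disk. The other copy
would lie in one of its faces and could reach only three of its vertices.

\begin{proof}[Proof of Theorem~\ref{lower}]
Fix $t\ge1$ and let $\ell$ be sufficiently large. Let $J$ be the cylindrical grid
with $\ell$ rings and $\ell$ rails, plus an edge between its first and last rings.
Then $J$ is edge-apex. Suppose that it has a tree decomposition all of whose
torsos satisfy $\idpr\le t$.

\medskip\noindent\textbf{Step 1: Finding a central bag.}
In a torso with witness set $X$, a clique has fewer than $(t+1)^2$ vertices in $X$.
It has at most six outside $X$, as $K_7$ is not projective. So adhesion sets have
size less than $a=(t+1)^2+6$. The rings and rails that avoid a given adhesion set
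form a connected graph. Orient the corresponding tree edge towards them. Let
$\beta$ be the bag at a sink, $\tau$ its torso, and $X$ a witness for
$\idpr(\tau)\le t$.

Every connected set that meets $a$ rails meets $\beta$. Otherwise it would lie
beyond an adhesion set at the sink and still meet a rail that avoids this adhesion
set. Also, if all branch sets of a model in $J$ meet $\beta$, then their
intersections with $\beta$ form a model in $\tau$. In particular,
$\bidim(J,X)\le t$.

\medskip\noindent\textbf{Step 2: $X$ meets few rings.}
Draw the $((t+1)\times(t+1))$-grid in the sphere, with a simple arc that avoids
the vertices and crosses every edge at least twice, say $m$ times in all. Cutting
along the arc shows that every planar transaction of size $m$ realizes this grid,
with every edge running through at least two of its paths.

Suppose that $X$ meets $2m$ rings, and take two disjoint large sectors. For one of
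them, $m$ rings contain a vertex of $X$ outside the sector. The arcs of these
rings outside the sector form a planar transaction. The construction in
Lemma~\ref{caps} then gives a model of the grid in which every edge runs through
two vertices of $X$. Assigning one of them to each endpoint yields an $X$-minor,
contrary to Step~1. So $X$ meets fewer than $2m$ rings.

\medskip\noindent\textbf{Step 3: Finding $F$.}
Choose three consecutive rings that avoid $X$, none of them the first or last
ring. Divide each of the outer two into three paths with at least $a$ vertices.
Take these six paths, the middle ring, and the rest of $J$, which is connected
through the extra edge. They form a model of $F$ whose branch sets all meet
$\beta$. So $\tau$ has a model of $F$ with all of $X$ in a single branch set. This
model survives every identification inside $X$, a contradiction.
\end{proof}

\section{Conclusion and open problems}

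The structure of graphs excluding an edge-apex graph follows from the theorem on
crooked transactions by cutting and pasting, with the bound $2^{\Ocal(|H|)}$. The
question in~\cite{MPTW} of whether the bound can be polynomial is not settled
here. Our proof loses a constant factor for each crossing of $H$ in two places.
Moving a crossing to the boundary may double the size of a cap, and the overlap of
two strips must exceed the weight of their drawings. A polynomial bound by this
method would have to avoid both losses.

\end{document}
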